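\documentclass[letterpaper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\alph*)}

\def\N{{\mathbf N}}\def\Z{{\mathbf Z}}\def\Q{{\mathbf Q}}\def\R{{\mathbf R}}
\def\C{{\mathbf C}}\def\A{{\mathbf A}}\def\P{{\mathbf P}}\def\bO{{\mathbf O}}\def\bD{{\mathbf D}}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\sM{\mathsf M}
\def\de{\partial}\def\fp{\mathfrak p}
\def\gr{\mathrm{gr}}\def\Sp{\mathrm{Sp}}\def\FL{\mathsf{FL}}
\def\MTM{\mathrm{MTM}}\def\irr{\mathrm{irr}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\grade}{grade}
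\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\im}{im}\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On $V$-filtrations of arbitrary weight]{On $V$-filtrations of arbitrary weight, twistor $\cD$-modules and Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Dirks proved that the Koszul complexes formed from the $V$-filtration of a mixed Hodge module are filtered acyclic on a half-line of indices, and that they compute the restriction functors at its endpoint. We extend both statements to all algebraic mixed twistor $\cD$-modules, regular or not, and to arbitrary nonzero real weights on the coordinates, of either sign. In this generality the complexes compute a restriction followed by a non-proper direct image. As an application, we determine the irregular Hodge filtration on the Fourier--Laplace transform of a mixed Hodge module that need not be monodromic.
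\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $Z$ be a smooth complex algebraic variety and let $X=Z\times\A^r$, with coordinates $t_1,\dots,t_r$ on the second factor. When $r=1$, Saito's axioms for a mixed Hodge module \cite{Sa1,Sa2} ask that $t$ and $\de_t$ induce filtered isomorphisms on complementary halves of the $V$-filtration. The terms in the middle then compute the restrictions to $Z$. Chen and Dirks \cite[Theorems 1.1 and 1.2]{CD} showed that this remains true for all $r$ if the two maps are replaced by Koszul complexes. Chen, Dirks and Saito \cite{CDS} simplified the proof and dispensed with global equations. Chen, Dirks and Olano \cite{CDO} allowed the $t_i$ to have arbitrary positive integer weights. More recently, Davis and Yang \cite{DY} studied the multivariate $V$-filtration, which assembles the non-negative weights, and its interaction with the Hodge filtration in the positive orthant.

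These Koszul theorems need regular singularities, and weights that are positive and rational. The first two restrictions are related. A partial Fourier transform reverses the sign of a weight, but it usually creates irregular singularities. This obstacle is pointed out in the introduction of \cite{CDO}, where irregular Hodge modules are suggested as a way around it. The present paper removes all three restrictions.

\subsection{Main Results}
We work in two settings at once. In both, $\bO$ is a ring of functions of a parameter $\lambda$, and $\cR_Z$ is a ring of $\lambda$-differential operators on $Z$.
\begin{itemize}
\item[(H)] $M$ is a mixed Hodge module on $X$, with filtered left $\cD$-module $(\sM,F)$. We put $\bO=\C[\lambda]$, $\lambda_0=0$ and $\cR_Z=\bigoplus_pF_p\cD_Z\lambda^p$. We write $\cM$ for the sheaf-theoretic direct image of $\bigoplus_pF_p\sM\lambda^p$ on $Z$.
\item[(T)] $M$ is an algebraic mixed twistor $\cD$-module on $X$ in the sense of \cite{Mo1}, with no assumption of regularity or integrability. We fix any $\lambda_0\in\C$ and put $\bO=\C\{\lambda-\lambda_0\}$. We write $\cM$ for the sheaf, on $\{\lambda_0\}\times Z^{\rm an}$, of sections of the underlying module that are meromorphic at infinity along the fibers of $X\to Z$.
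\end{itemize}
Thus $\cM$ is a module over $\cR=\cR_Z[t_1,\dots,t_r]\langle\eth_1,\dots,\eth_r\rangle$, where $\eth_i=\lambda\de_{t_i}$.

Let $a=(a_1,\dots,a_r)$ be nonzero real numbers, $s$ of which are negative. Grade $\cR$ by $\deg t_i=a_i=-\deg\eth_i$, and set
\[
(x_i,y_i)=\begin{cases}(t_i,\eth_i)&a_i>0,\\(\eth_i,-t_i)&a_i<0,\end{cases}
\qquad \theta=\sum_i|a_i|\,y_ix_i,\qquad |a|=\sum_i|a_i|.
\]
Then $[y_i,x_i]=\lambda$ and $\deg x_i=|a_i|$. A \emph{$V$-filtration of weight $a$} is a good decreasing $\R$-indexed filtration of $\cM$ whose graded pieces have no $\bO$-torsion and are indexed according to the eigenvalues of $\theta$; see Definition~\ref{def:V}. In (H), the last condition says that $\theta-\lambda\chi$ is nilpotent on $\gr_V^\chi\cM$. Such a filtration can have a dense set of jumps. It gives Koszul complexes
\begin{align*}
A^\chi(\cM)&=\Big\{V^\chi\cM\xrightarrow{x}\bigoplus_iV^{\chi+|a_i|}\cM\xrightarrow{x}\cdots\xrightarrow{x}V^{\chi+|a|}\cM\Big\},\\
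B^\chi(\cM)&=\Big\{\gr_V^\chi\cM\xrightarrow{x}\bigoplus_i\gr_V^{\chi+|a_i|}\cM\xrightarrow{x}\cdots\xrightarrow{x}\gr_V^{\chi+|a|}\cM\Big\},\\
C^\chi(\cM)&=\Big\{\gr_V^{\chi+|a|}\cM\xrightarrow{y}\cdots\xrightarrow{y}\bigoplus_i\gr_V^{\chi+|a_i|}\cM\xrightarrow{y}\gr_V^\chi\cM\Big\}.
\end{align*}
The first two sit in degrees $-s,\dots,r-s$ and the third in degrees $s-r,\dots,s$. In (H) they are the Rees complexes of filtered complexes. Their $p$-th steps use $F_{p+r-s}$ on the first term of $A^\chi$ and $B^\chi$, and $F_{p+r}$ on the last term of $C^\chi$; each $\de_{t_i}$ raises the index by one. Acyclicity in (H) therefore means filtered acyclicity.

\begin{thm}\label{thm:acyclic}
In both settings, and for every $a\in(\R\setminus\{0\})^r$, the module $\cM$ has a unique $V$-filtration of weight $a$. The complexes $A^\chi(\cM)$ and $B^\chi(\cM)$ are acyclic for $\chi>0$, and $C^\chi(\cM)$ is acyclic for $\chi<0$.
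\end{thm}

For no $a$ can these half-lines be extended (Remark~\ref{rmk:sharp}). To describe the endpoint, let $Y\subset X$ be defined by the $t_i$ with $a_i>0$. Let $\sigma\colon Y\to X$ be the inclusion and $\pi\colon Y\to Z$ the projection.

\begin{thm}\label{thm:main}
In both settings the following hold.
\begin{enumerate}
\item For every $a$, there are natural isomorphisms in the derived category of $\cR_Z$-modules (graded modules in (H))
\[
A^0(\cM)\simeq B^0(\cM)\simeq\pi_*\sigma^!M,\qquad C^0(\cM)\simeq\pi_!\sigma^*M,
\]
where the right-hand sides stand for their underlying complexes. In particular the three complexes are strict: their cohomology has no $\bO$-torsion.
\item If $a$ is rational, then $\gr_V\cM$ underlies a mixed Hodge (resp.\ twistor) module. Its weight filtration induces filtrations $W$ on $B^0(\cM)$ and $C^0(\cM)$. The $j$-th cohomology of $\gr^W_k$ of either complex is pure of weight $k+j$, and the isomorphisms in (a) identify
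\[
W_k\cH^jB^0(\cM)=W_{k+j}\cH^j\pi_*\sigma^!M,\qquad W_k\cH^jC^0(\cM)=W_{k+j}\cH^j\pi_!\sigma^*M.
\]
\end{enumerate}
\end{thm}

Setting (H) with $a=(1,\dots,1)$ is the case of \cite{CD}, after a graph embedding. Setting (H) with $a\in\Z_{>0}^r$ is the case of \cite{CDO}. At the other extreme, when all weights are negative, Theorem~\ref{thm:main} computes both direct images under $X\to Z$ without a compactification. No equivariance is required of $M$.

Negative weights also control the Fourier transform. In setting (H), let $\FL(\sM)$ be $\sM$ with the action $w_i=\de_{t_i}$, $\de_{w_i}=-t_i$. It is in general irregular, and it carries Sabbah's irregular Hodge filtration $F^\irr_\beta$, $\beta\in\R$ \cite{Sab3,Mo2}. Let $V_\infty^\beta\sM$ consist of the sections that lie in the $\beta$-th step of the Kashiwara--Malgrange filtration of $\sM(*H)$ along the hyperplane at infinity $H\subset Z\times\P^r$. We index this filtration so that $\de_vv-\beta$ is nilpotent on $\gr^\beta$, for a local equation $v$ of $H$.

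\begin{thm}\label{thm:fourier}
Let $M$ be any mixed Hodge module on $X$, and let $V$ be the filtration of weight $(-1,\dots,-1)$. For all $\beta\in\R$,
\[
F^\irr_\beta\FL(\sM)=\sum_{p\in\Z}F_p\sM\cap V^{p-\beta}\sM=\sum_{p\le\beta+r}\C[\de_{t_1},\dots,\de_{t_r}]\cdot\big(F_p\sM\cap V_\infty^{p-\beta+1}\sM\big).
\]
\end{thm}

Suppose that $\sM=\bigoplus_\kappa\sM^\kappa$ is monodromic, with $\sum_i\de_{t_i}t_i-\kappa$ nilpotent on $\sM^\kappa$. Then the formula becomes $\bigoplus_\kappa F_{\lfloor\beta+r-\kappa\rfloor}\sM^\kappa$. This case is due to T.~Saito \cite{TS}, and for $\beta\in\Z$ it is, up to a Tate twist, the Hodge filtration found in \cite{CD}. On the affine line, Sabbah and Yu \cite{SY} expressed the irregular Hodge numbers of the generic fiber through the limit Hodge structure at infinity.

\subsection{Strategy of the proof}
For integer weights we obtain the $V$-filtration from a one-parameter deformation, as in \cite{Sa2,BMS,CD,CDO}. Twistor $\cD$-modules are stable under partial Fourier transforms, so each of $B^\chi$ and $C^\chi$ can be turned into a Koszul complex in coordinates of positive weight. That complex is treated by induction on $r$, following the idea of \cite{CDS}. For Theorem~\ref{thm:main}, we show that $B^0$ kills every complex killed by $\pi_*\sigma^!$, and conclude by adjunction. The statement about $W$ uses Braden's theorem.

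For irrational weights there is no such deformation, and the Rees ring is not Noetherian. We first build a filtration with the correct eigenvalues out of nearby rational weights, by the method of Sabbah \cite{Sab1}. Its graded module may have torsion, which we remove by dualizing twice. Standard bases, used as in \cite{SST}, then compare the result with the rational case.

\subsection{Outline}
Section~\ref{sec:pre} collects the background. Sections~\ref{sec:V}, \ref{sec:acyc} and \ref{sec:res} prove Theorems~\ref{thm:acyclic} and \ref{thm:main} for integer weights, and hence by scaling for rational weights. Irrational weights are the subject of Section~\ref{sec:real}. Theorem~\ref{thm:fourier} is proved in Section~\ref{sec:fourier}.

\section{Preliminaries}\label{sec:pre}

\subsection{Convention and Notation}
An \emph{object} is a mixed Hodge module in (H) and an algebraic mixed twistor $\cD$-module in (T). Objects $M,N,P$ have modules $\cM,\cN,\cP$. In (H), all modules, maps and choices are homogeneous for the grading by powers of $\lambda$. We put $n=\dim X$ and $\mu=\lambda-\lambda_0$. Torsion means $\bO$-torsion, which is the same as $\mu$-power torsion.

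The real vector space of \emph{exponents} is
\[
E=\R\lambda\ \text{ in (H)},\qquad E=\{c+\kappa\lambda-\bar c\lambda^2 : c\in\C,\ \kappa\in\R\}\ \text{ in (T)}.
\]
Put $\fp(e)=\operatorname{Re}e'(\lambda_0)$ and $E_0=\ker\fp$, so that $\fp(\lambda)=1$. The map $e\mapsto(\fp(e),e(\lambda_0))$ is injective. Hence every nonzero element of $E_0$ is a unit of $\bO$.

In local arguments we identify a sheaf with its sections over an affine open subset of $Z$ in (H), or over a small closed polydisc in (T). Then $\cR$ is a Noetherian ring with a positive filtration whose graded ring is commutative and regular. We recall some consequences \cite[Appendix IV]{Bj}. The ring $\cR$ has finite global dimension. The \emph{grade} of a finitely generated module $G$, that is, the least $j$ with $\Ext^j(G,\cR)\ne0$, is the codimension of its characteristic variety. The module $\Ext^j(G,\cR)$ has grade at least $j$. By additivity of characteristic cycles,
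\begin{equation}\label{eq:grade}
\grade(G/\mu^kG)>\grade G\qquad\text{if $G\neq0$ is torsion-free.}
\end{equation}

\subsection{Hodge modules and twistor $\cD$-modules}
We use the following results. For (H) see \cite{Sa1,Sa2}. For (T) see \cite{Sab2} and \cite[Chapters 2, 4, 7, 11, 13 and 14]{Mo1}. In (T) they pass from sheaves on $Z\times(\P^1)^r$ to sections along the fibers by relative GAGA, since the underlying modules are good. Taking these sections is exact, and it is compatible with localization, pullback by projections and algebraic changes of the fiber coordinates.

\begin{enumerate}[label=\textbf{P.\arabic*}]
\item\label{P1} The functor $M\mapsto\cM$ is exact and kills no nonzero object. The module $\cM$ is finitely generated and torsion-free, and $\Ext^j(\cM,\cR)=0$ for $j\ne n$.

\item\label{P2} Let $t$ be one of the coordinates. Then $\cM$ has an exhaustive decreasing filtration $U^\beta$, $\beta\in\R$, with jumps in finitely many cosets of $\Z$, such that $tU^\beta\subset U^{\beta+1}$ and $\eth_tU^\beta\subset U^{\beta-1}$. Each step is finitely generated over the ring generated by $\cR_Z$, $t$, $\eth_tt$ and the remaining $t_i,\eth_i$. Each $\gr_U^\beta\cM$ is a finite direct sum of torsion-free modules $\psi_f\cM$, with $f\in E$ and $\fp(f)=\beta$, on which $\eth_tt-f$ is nilpotent. The maps
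\[
t\colon U^\beta\to U^{\beta+1}\quad(\beta>0),\qquad \eth_t\colon\gr_U^{\beta+1}\to\gr_U^\beta\quad(\beta<0)
\]
are bijective. For $\fp(f)>0$ the module $\psi_f\cM$ underlies a nearby cycle object, and $\psi_0\cM$ underlies the vanishing cycle object. These objects are exact functors of $M$ and do not depend on $\lambda_0$. The map $t\colon\psi_0\cM\to\psi_\lambda\cM$ underlies, up to a constant and a Tate twist, a natural morphism $\mathrm{var}$.

\item\label{P3} The bounded derived categories have a duality $\bD$ and operations $g_*,g_!,g^*,g^!$, with the usual adjunctions and base change. The functors $g_*,g^!$ do not lower weights, and $g_!,g^*$ do not raise them. In (T) with $\lambda_0\ne0$, the module $\cM/\mu\cM$ is the analytification of an algebraic holonomic $\cD$-module $\Xi M$. The functor $\Xi$ is exact and kills no nonzero object. For \emph{general} $\lambda_0$, meaning outside a countable set depending on the objects involved, $\Xi$ commutes with the above operations and with unipotent nearby cycles. (The values to avoid are the zeros of the nonzero exponents that occur.)

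\item\label{P4} There is an exact functor from mixed Hodge modules to mixed twistor $\cD$-modules which analytifies the Rees module.
\end{enumerate}

In \ref{P2}, \emph{every} $\psi_f\cM$ is isomorphic to the module of an object. Indeed, for $\fp(f)<0$ the map $\eth_t$ identifies it with $\psi_{f+\lambda}\cM$. For $f\in E_0\setminus\{0\}$ the map $t$ does so, because $f$ is a unit. In \ref{P4}, analytification along $\lambda_0=0$ is exact and faithful on graded modules. So acyclicity in (H) can be tested in (T).

The next lemma is known; see \cite{CS,Mo2} for the integrable case. We recall the argument, which does not use integrability.

\begin{lem}\label{lem:FL}
Fix $i$. In (T) there is an exact functor on objects, independent of $\lambda_0$, which keeps the module $\cM$ and replaces the pair $(t_i,\eth_i)$ by $(w,\eth_w)=(\eth_i,-t_i)$.
\end{lem}
\begin{proof}
Pull $M$ back to $X\times\A^1_w$, twist by $\epsilon=\exp(-t_iw/\lambda)$, take the twistor localization along $t_i=\infty$, and push forward along $\P^1_{t_i}$. Put $v=1/t_i$. Since $\eth_w(m\epsilon)=-v^{-1}m\epsilon$, the naive localization along $v=0$ is finitely generated over the operators of $V$-order zero along $v$. It therefore equals one step of its $V$-filtration, and hence every step, as $v$ is invertible on it. So it agrees with the twistor localization. The direct image is then computed by the injective map $\eth_i-w$ on $\cM[w]$. Its cokernel is $\cM$ with the stated action.
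\end{proof}

\subsection{Standard bases}\label{subsec:SB}
Let $\Lambda=\sum_i\Z a_i\subset\R$. We index filtrations by one of two totally ordered real vector spaces $\Gamma\supset\Lambda$, each with a linear form $\iota\colon\Gamma\to\R$ that is the inclusion on $\Lambda$. The first is $\Gamma=\R$. The second, needed only in Section~\ref{sec:real}, is $\Gamma=\Lambda\otimes_\Z\R$, ordered lexicographically by a basis of $\Gamma^*$ that starts with $\iota$.

Let $L$ be a finitely generated free $\Gamma$-graded $\cR$-module. For $f\in L$, let $\supp f$ be the set of degrees occurring in $f$. The least of them is the \emph{order} of $f$. A filtration is \emph{good} if it is the quotient of the filtration by order on such an $L$. A linear form $b$ on $\Gamma$ gives an $\R$-grading of $L$. So it gives a $b$-order on $L$, and a good filtration of each quotient of $L$ for the weights $b(a_i)$.

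\begin{lem}\label{lem:SB}
Let $J\subset L$ be a submodule. There exist a finite set $S\subset\Gamma_{>0}$ and a map $d\colon L_1\to L$ of finitely generated graded free modules, with image $J$, such that the following hold. Here $\langle S\rangle$ is the monoid generated by $S$.
\begin{enumerate}
\item The map $d$ is a sum of homogeneous maps with degrees in $S\cup\{0\}$. Each $f\in J$ has a preimage supported in $\supp f+\langle S\rangle$.
\item Let $b_1,\dots,b_k$ be linear forms that are non-negative on $S$. If for each $l$ the element $m\in L/J$ has a lift of $b_l$-order at least $c_l$, then it has one lift that works for all $l$.
\item Each $m\in L/J$ has either a lift of maximal order, denoted $\ord m$, or lifts of arbitrarily large order. In the latter case we put $\ord m=\infty$.
\end{enumerate}
The same holds for right modules.
\end{lem}
\begin{proof}
Let $L_{\le q}$ be the part of total degree at most $q$ in the $t_i$ and $\eth_i$. Only finitely many elements of $\Gamma$ occur as degrees in it. Let $I_q$ be spanned by the lowest terms of the elements of $J\cap L_{\le q}$. Then $\bigoplus_qI_q$ is a submodule of the Noetherian module $\bigoplus_qL_{\le q}$ over $\bigoplus_q\cR_{\le q}$. Choose finitely many $g_j\in J\cap L_{\le q_j}$ whose lowest terms generate it. Let $d$ send a basis element of degree $\ord g_j$ to $g_j$, and let $S$ be the set of nonzero degrees of $d$.

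By construction, a homogeneous element of $I_q$ of degree $\gamma$ is the lowest term of some $d(h)\in L_{\le q}$, with $h$ homogeneous of degree $\gamma$. Subtracting $d(h)$ removes that term and changes only terms with degrees in $\gamma+S$. We call this a \emph{reduction}.

For (a), take $f\in J\cap L_{\le q}$ and repeatedly reduce the lowest term. After finitely many steps we reach $0$.

For (b), choose $q$ such that the given lifts $f_l$ lie in $L_{\le q}$. Going through the degrees in increasing order and reducing whenever possible, we find a lift $f\in L_{\le q}$ with no nonzero homogeneous component in $I_q$. Suppose that $f$ has $b_l$-order $c<c_l$, and let $\gamma$ be the least element of $\supp f$ with $b_l(\gamma)=c$. No other $\gamma'\in\supp(f-f_l)$ satisfies $\gamma\in\gamma'+\langle S\rangle$. So when $f-f_l\in J$ is reduced to $0$ as in (a), its component $f_\gamma$ is unchanged until it becomes the lowest term. Then $f_\gamma\in I_q$, a contradiction.

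For (c), if a lift $f$ does not have maximal order, its lowest term lies in some $I_q$ and can be reduced. If this continues forever, the orders increase strictly inside $\supp f+\langle S\rangle$. On that set $\iota$ takes only finitely many values below any bound. Moreover $\iota$ is finite-to-one on the degrees of $L$. So the orders are unbounded.
\end{proof}

By (a), the map $d$ is strict. Hence a good filtration induces good filtrations on submodules, and it has a strict resolution by finitely generated graded free modules. If $b$ is positive on $S$, then (a) shows that $d$ is also strict for the $b$-order, and $d$ has the same degree zero part for both gradings. Therefore
\begin{equation}\label{eq:samegr}
\gr_b(L/J)=\gr(L/J)\qquad\text{if $b$ is positive on $S$},
\end{equation}
where degree $\gamma$ on the right becomes degree $b(\gamma)$ on the left. After enlarging $S$, this is compatible with any given finite set of filtered morphisms: lift them to the free modules and add the nonzero degrees of the lifts to $S$.

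\section{The $V$-filtration}\label{sec:V}

On any $\R$-graded $\cR$-module, let $\nu$ act in degree $\chi$ by $\theta-\lambda\chi$. It is $\cR$-linear, since $[\theta,P]=\lambda(\deg P)P$ for homogeneous $P\in\cR$. We call an endomorphism \emph{$E_0$-finite} if it is annihilated by a product of linear polynomials with roots in $E_0$. In (H) this means nilpotent.

\begin{defi}\label{def:V}
A \emph{$V$-filtration of weight $a$} on an $\cR$-module is an $\R$-indexed filtration which is locally good, whose graded module is torsion-free, and for which $\nu$ is locally $E_0$-finite on the graded module.
\end{defi}

By Lemma~\ref{lem:SB}(c), the quotients $\cM/V^\chi\cM$ are then torsion-free. So in (H) we have $V^\chi\cM=\bigoplus_p(F_p\sM\cap V^\chi\sM)\lambda^p$, where $V^\chi\sM$ is obtained by setting $\lambda=1$.

\begin{lem}\label{lem:unique}
Every $\cR$-linear map $\varphi$ between modules with $V$-filtrations is filtered. In particular, $V$-filtrations are unique.
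\end{lem}
\begin{proof}
Let the filtration on the source be generated by elements $m_j$ in degrees $c_j$, and put $c=\max_j(c_j-\ord\varphi(m_j))$. If $c>0$, then $\varphi$ induces a nonzero map of degree $-c$ between the graded modules. Both $\nu$ and $\nu-\lambda c$ are $E_0$-finite on its image. As $\lambda c\notin E_0$, the image is killed by two polynomials in $\nu$ without a common root, and so by their resultant. This contradicts torsion-freeness.
\end{proof}

The conditions of Definition~\ref{def:V} are stable under flat base change on $Z$ and under analytification. Hence local $V$-filtrations glue, and they are compatible with \ref{P4}.

From now until the end of Section~\ref{sec:res}, the weights are integers unless we say otherwise. Define $\rho\colon X\times\mathbf G_m\to X$ by $t_i=u^{a_i}t_i'$, where $(t',u)$ are the coordinates on the source. Let $\Sp(M)$ be the total nearby cycle object along $u=0$ of the direct image of $\rho^*M[1]$ on $X\times\A^1$. Let $\Sp^1(M)$ be its unipotent summand. Both are exact functors of $M$.

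\begin{prop}\label{prop:exist}
The module $\cM$ has a $V$-filtration, and $\gr_V\cM$ is the module of $\Sp(M)$.
\end{prop}
\begin{proof}
The module of $\rho^*M[1]$ is $\cM[u^{\pm1}]$. With $a_+=\sum_{a_i>0}a_i$, the action is
\[
t_i'=u^{-a_i}t_i,\qquad\eth_i'=u^{a_i}\eth_i,\qquad \eth_uu\,(mu^\ell)=\big(\theta+\lambda(\ell+1-a_+)\big)m\,u^\ell .
\]
Apply \ref{P2} to the coordinate $u$. For $\beta>0$ the steps $U^\beta$ embed in $\cM[u^{\pm1}]$, and we extend them to all $\beta$ by $U^{\beta-1}=u^{-1}U^\beta$. Each $U^\beta$ is stable under $\eth_uu-\theta$, which acts on the various $\cM u^\ell$ by distinct elements of $\bO$. Since $\cM[u^{\pm1}]/U^\beta$ is torsion-free, $U^\beta$ is graded. Thus there is a filtration $V$ of $\cM$ with
\begin{equation}\label{eq:U}
U^\beta=\bigoplus_{\ell\in\Z}V^{\beta+a_+-1-\ell}\cM\,u^\ell .
\end{equation}
On homogeneous elements, $\eth_uu$ acts as $\theta$ plus a scalar. So $U^\beta$ is already finitely generated over $\cR_Z[t',u]\langle\eth'\rangle$, which is the Rees ring of $\cR$ for the weight $a$. Hence $V$ is good. Finally, \eqref{eq:U} identifies $\bigoplus_{0<\beta\le1}\gr^\beta_U$ with $\gr_V\cM$, and $\eth_uu-\lambda\beta$ with $\nu$. The remaining assertions now follow from \ref{P2}.
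\end{proof}

\section{Acyclicity of the Koszul complexes}\label{sec:acyc}

\subsection{Monodromic modules}
Write $K(x;\cN)$ for the Koszul complex of $x_1,\dots,x_r$ on $\cN$, and similarly for $y$. An object $N$ is \emph{monodromic} if $\cN=\bigoplus_{e\in E}\cN_e$, with $\theta-e$ locally nilpotent on $\cN_e$. In that case $K(x;\cN)=\bigoplus_eK_e(\cN)$, where $K_e(\cN)$ has first term $\cN_e$. The object $\Sp(M)$ is monodromic, because distinct elements of $E_0$ differ by a unit.

Contraction with $(|a_1|y_1,\dots,|a_r|y_r)$ is a homotopy between zero and the endomorphism that acts by $\theta-\lambda\sum_{i\in I}|a_i|$ on the term indexed by $I\subset\{1,\dots,r\}$; compare \cite[Section 3]{CD}. On $K_e(\cN)$ this endomorphism is $e$ plus a locally nilpotent operator. So
\begin{equation}\label{eq:homotopy}
K_e(\cN)\text{ is acyclic if }e(\lambda_0)\ne0.
\end{equation}

Let $Q(N)$ be the complex of objects on $Z$ obtained by applying the two-term complex $\mathrm{var}$ for $t_1,\dots,t_r$ in turn, and taking the total complex.

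\begin{prop}\label{prop:mono}
In (T), let all $a_i$ be positive and let $N$ be monodromic.
\begin{enumerate}
\item If $\fp(e)\ge0$ and $e\ne0$, then $K_e(\cN)$ is acyclic.
\item The complex $K_0(\cN)$ is joined to the complex underlying $Q(N)$ by a chain of quasi-isomorphisms that is functorial in $N$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $r$. If $r=0$, then $\theta=0$ and $\cN=\cN_0$.

Let $r>0$, and let $U$ be the filtration along $t_1$ from \ref{P2}. Its steps are $\theta$-stable and have torsion-free quotients, so they are compatible with the decomposition of $\cN$. Hence each $\psi_f\cN$ is monodromic for $\theta'=\theta-a_1\eth_1t_1$. On it, the exponent $e$ of $\theta$ corresponds to the exponent $e-a_1f$ of $\theta'$.

Let $K'$ denote the Koszul complex of $t_2,\dots,t_r$. Filter $K(x;\cN)$ by the total complexes of
\[
t_1\colon K'(U^\beta\cN)\longrightarrow K'(U^{\beta+1}\cN).
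\]
This filtration is exhaustive and discrete, and its steps with $\beta>0$ are acyclic by \ref{P2}. On the summand $K_e(\cN)$, the graded piece of index $\beta$ is the direct sum, over $f$ with $\fp(f)=\beta$, of the total complexes of
\begin{equation}\label{eq:piece}
t_1\colon K'_{e-a_1f}(\psi_f\cN)\longrightarrow K'_{e-a_1f}(\psi_{f+\lambda}\cN).
\end{equation}
Suppose that $\fp(e)\ge0$ and $\beta\le0$. Then $\fp(e-a_1f)\ge0$. By induction, both sides of \eqref{eq:piece} are acyclic unless $e=a_1f$.

If $\fp(e)>0$, this exception never occurs, so $K_e(\cN)$ is acyclic. If $\fp(e)=0$ and $e\ne0$, we apply \eqref{eq:homotopy}. This proves (a).

If $e=0$, only $f=0$ survives. The step $\beta=0$ of $K_0(\cN)$ therefore maps quasi-isomorphically both to $K_0(\cN)$ and to the total complex of $t_1\colon K'_0(\psi_0\cN)\to K'_0(\psi_\lambda\cN)$. This last map is induced by the morphism $\mathrm{var}$. So (b) follows from the inductive hypothesis, including its functoriality.
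\end{proof}

\subsection{Proof of Theorem~\ref{thm:acyclic} for integer weights}

\begin{cor}\label{cor:BC}
In both settings, $B^\chi(\cM)$ is acyclic for $\chi>0$ and $C^\chi(\cM)$ is acyclic for $\chi<0$. In (T), let $M^\bullet$ be a bounded complex of objects. Then each of the total complexes $B^0(\cM^\bullet)$ and $C^0(\cM^\bullet)$ is quasi-isomorphic to the complex underlying a bounded complex in $\MTM(Z)$ that does not depend on $\lambda_0$.
\end{cor}
\begin{proof}
By \ref{P4} we may work in (T). Apply Lemma~\ref{lem:FL} to $\Sp(M)$ in the variables with $a_i<0$. We get an object $N$ with module $\gr_V\cM$, for which the $x_i$ are the coordinates. It is monodromic for the positive weights $|a_i|$, with the same operator $\theta$. Up to a shift, $B^\chi(\cM)=\bigoplus_{\fp(e)=\chi}K_e(\cN)$, and Proposition~\ref{prop:mono} applies.

For $C^\chi$, transform instead in the variables with $a_i>0$, to get an object $N'$. Its coordinates are the $y_i$, up to sign, and its Euler operator is $-\sum_i|a_i|x_iy_i=\lambda|a|-\theta$. Hence $C^\chi(\cM)=\bigoplus_{\fp(e)=-\chi}K_e(\cN')$ up to a shift, and the proposition applies again.
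\end{proof}

The following lemma finishes the proof.

\begin{lem}\label{lem:A}
Let $a$ be any real weight, and let $\cM$ have a good filtration. If $B^\chi(\cM)$ is acyclic for all $\chi>0$, then so is $A^\chi(\cM)$.
\end{lem}
\begin{proof}
Take a strict free resolution $L_\bullet\to\cM$ and put $\bar L_\bullet=L_\bullet/\sum_ix_iL_\bullet$. The complex $K(x;\cR)$ is a graded resolution of $\cR/\sum_ix_i\cR\cong\cR_Z[y]$. So, up to a shift,
\[
A^\chi(\cM)\simeq V^{\chi+|a|}\bar L_\bullet,\qquad B^\chi(\cM)\simeq\gr_V^{\chi+|a|}\bar L_\bullet .
\]
The $y_i$ have negative degrees, so each $\bar L_j$ has only finitely many degrees above any given bound. Thus the filtration is finite on each term of $V^{\chi+|a|}\bar L_\bullet$. For $\chi>0$ its graded pieces are acyclic, and the claim follows.
\end{proof}

\section{The restriction functors}\label{sec:res}

Put $\Phi=\pi_*\sigma^!$ and $\Psi=\pi_!\sigma^*$. We use primes for the maps and functors attached to the weight $-a$. We need Braden's theorem \cite{Br}, in its form for $\cD$-modules \cite{DG}. It says that
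\begin{equation}\label{eq:braden}
\Psi D\simeq\Phi'D\qquad\text{and}\qquad\Phi D\simeq\Psi'D
\end{equation}
for every bounded holonomic complex $D$ on whose cohomology $\sum_ia_it_i\de_{t_i}$ acts locally finitely with integer eigenvalues.

\subsection{A vanishing statement}

\begin{prop}\label{prop:vanish}
Let $M^\bullet$ be a bounded complex of objects. If $\Phi M^\bullet=0$, then $B^0(\cM^\bullet)$ is acyclic. If $\Psi M^\bullet=0$, then $C^0(\cM^\bullet)$ is acyclic.
\end{prop}
\begin{proof}
We work in (T), and we use only the vanishing of $\Phi\Xi M^\bullet$ or $\Psi\Xi M^\bullet$ for general $\lambda_0$. By \ref{P4}, this covers (H) too. It is enough to prove acyclicity modulo $\mu$ for one general $\lambda_0$. Indeed, all terms are torsion-free, so $\Xi$ then kills the complex of objects given by Corollary~\ref{cor:BC}. That complex is therefore acyclic, and this gives the result for every $\lambda_0$.

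The exponents of $\Sp(M^\bullet)$ form a countable set. So for general $\lambda_0$, \eqref{eq:homotopy} shows that only the exponent $0$ contributes to the Koszul cohomology of $\gr_V\cM^\bullet$. Together with the acyclicity of $A^\chi$ for $\chi>0$, this gives quasi-isomorphisms
\[
K(x;\cM^\bullet)\leftarrow A^0(\cM^\bullet)\to B^0(\cM^\bullet)\to K(x;\gr_V\cM^\bullet),\qquad C^0(\cM^\bullet)\to K(y;\gr_V\cM^\bullet).
\]
Modulo $\mu$, the complexes $K(x;-)$ and $K(y;-)$ compute the $\cD$-module functors $\Phi$ and $\Phi'$. So, after analytification,
\begin{equation}\label{eq:generic}
\Phi\Xi M^\bullet\simeq B^0(\cM^\bullet)/\mu\simeq\Phi\Xi\Sp^1(M^\bullet),\qquad C^0(\cM^\bullet)/\mu\simeq\Phi'\Xi\Sp^1(M^\bullet).
\end{equation}
This proves the first assertion.

Suppose now that $\Psi\Xi M^\bullet=0$. By duality $\Phi\Xi\bD M^\bullet=0$, so \eqref{eq:generic} gives $\Phi\Xi\Sp^1(\bD M^\bullet)=0$. Unipotent nearby cycles of holonomic $\cD$-modules commute with duality, and hence $\Psi\Xi\Sp^1(M^\bullet)=0$. Now \eqref{eq:braden} and \eqref{eq:generic} show that $C^0(\cM^\bullet)/\mu$ is acyclic.
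\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{subsec:formal}
The map $A^0\to B^0$ is a quasi-isomorphism, since its kernel $\bigcup_{\chi>0}A^\chi$ is acyclic. As $\gr_V$ is exact, $B^0$ and $C^0$ define triangulated functors on the derived category of objects.

Let $P$ be an object on $Z$. The module of $\sigma_*\pi^*P[s]$ is $\cP[y_1,\dots,y_r]$, with $x_i\cP=0$. Put $\cP$ in degree $0$. Then $\nu=0$, so this grading defines the $V$-filtration, and no positive degrees occur. Hence $B^0$ of this module is $\cP$ in cohomological degree $-s$, and $C^0$ is $\cP$ in cohomological degree $s$. Since $\pi^!=\pi^*(s)[2s]$, we obtain
\begin{equation}\label{eq:test}
B^0(\sigma_*\pi^*P)=\cP=C^0(\sigma_*\pi^!P),
\end{equation}
and the same holds for complexes $P$. In (H), the functor $\sigma_*$ shifts $F$ by $r-s$ and the Tate twist shifts it by $s$. So \eqref{eq:test} respects the filtrations fixed in the introduction.

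The functor $\sigma_*\pi^*$ is left adjoint to $\Phi$. The unit $\mathrm{id}\to\Phi\sigma_*\pi^*$ is an isomorphism, because the fibers of $\pi$ are affine spaces. So $\Phi$ kills the cone of the counit
\[
\varepsilon_M\colon\sigma_*\pi^*\Phi M\longrightarrow M.
\]
By Proposition~\ref{prop:vanish}, $B^0(\varepsilon_M)$ is an isomorphism. By \eqref{eq:test}, it is the required isomorphism $\Phi M\simeq B^0(\cM)$. In the same way, $\Psi$ kills the cone of the unit $M\to\sigma_*\pi^!\Psi M$, and applying $C^0$ gives $C^0(\cM)\simeq\Psi M$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
The weight filtration $W$ of $\Sp(M)$ is the monodromy filtration relative to $\Sp(W_\bullet M)$. The module of any subquotient of $\Sp(M)$ is graded, and its grading defines its $V$-filtration. In particular $B^0(\cM)=B^0(\Sp(M))$ and $W_kB^0(\cM)=B^0(W_k\Sp(M))$.

Objects of the form $\sigma_*\pi^*P[s]$ are $\mathbf G_m$-equivariant, so $\Sp$ fixes them. Thus $\Sp(\varepsilon_M)$ is a morphism $\sigma_*\pi^*\Phi M\to\Sp(M)$. By adjunction it equals $\varepsilon_{\Sp(M)}\circ\sigma_*\pi^*(\kappa)$ for some $\kappa\colon\Phi M\to\Phi\Sp(M)$. Applying $B^0$, we see that $\kappa$ is an isomorphism, and that it intertwines the isomorphisms of (a) for $M$ and for $\Sp(M)$.

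We claim that $\Phi N$ is pure of weight $k$, where $N=\gr^W_k\Sp(M)$. The non-unipotent summand of $N$ contributes to $B^0$ only complexes $K_e$ with $e\in E_0\setminus\{0\}$. By \eqref{eq:homotopy} and (a), it is killed by $\Phi$. So we may take $N=\gr^W_k\Sp^1(M)$. The cone of $N\to\sigma'_*\pi'^!\Psi'N$ is killed by $\Psi'$, hence by $\Phi$, using \eqref{eq:braden} on the underlying $\cD$-modules. Since $Y\cap Y'=Z$, base change gives
\[
\Phi N\simeq\Phi\sigma'_*\pi'^!\Psi'N\simeq\Psi'N.
\]
By \ref{P3}, the left side has weights at least $k$ and the right side has weights at most $k$. This proves the claim.

It follows that $\cH^j\Phi(W_k\Sp(M))$ has weights at most $k+j$, while $\cH^j\Phi(\Sp(M)/W_k)$ has weights greater than $k+j$. So the image of the former in $\cH^j\Phi\Sp(M)$ is $W_{k+j}$. The proof for $C^0$ is the same, with the unit $M\to\sigma_*\pi^!\Psi M$ and the isomorphism $\Psi N\simeq\Phi'N$. \qed

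\section{Irrational weights}\label{sec:real}

Let $a$ now be arbitrary, and take $\Gamma=\Lambda\otimes\R$ as in Section~\ref{subsec:SB}. We regard the $|a_i|\in\Lambda$ as elements of $\Gamma$. For $b\in\Gamma^*$, put $\theta_b=\sum_ib(|a_i|)y_ix_i$. On a $\Gamma$-graded module, let $\nu_b$ act in degree $\gamma$ by $\theta_b-\lambda b(\gamma)$. The $\nu_b$ are commuting $\cR$-linear operators that depend linearly on $b$. So they are all $E_0$-finite as soon as this holds for a basis of $\Gamma^*$.

Call $b$ \emph{admissible} if all $b(|a_i|)$ are positive integers. Then $(b(a_i))_i$ is an integer weight with the same signs as $a$. We write $V_b$ for its $V$-filtration and $\Sp_b$ for its specialization. Any finite subset of $\Gamma_{>0}$ is positive for some admissible $b$, because the order is lexicographic.

\subsection{Construction of the filtration}

\begin{prop}\label{prop:real}
Locally on $Z$, the module $\cM$ has a good $\Gamma$-indexed filtration whose graded module is torsion-free, with all $\nu_b$ being $E_0$-finite on it.
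\end{prop}
\begin{proof}
\textbf{Step 1.} We find a good filtration $V'$ such that all $\nu_b$ are $E_0$-finite on $G'=\gr_{V'}\cM$.

Write $\cM=L/J$, with $L$ generated in degree $0$. The set $S$ of Lemma~\ref{lem:SB} then lies in $\Lambda$, so $\iota$ is positive on it. Choose a basis $b_1,\dots,b_k$ of $\Gamma^*$ consisting of admissible forms that are positive on $S$, such that $\iota$ is a combination of them with positive coefficients. Use this basis to identify $\Gamma$ with $\R^k$. Then $\Lambda\subset\Z^k$, and every nonzero element of $\R^k_{\ge0}$ is positive in $\Gamma$. For $\alpha\in\R^k$ put
\[
\cM^{[\alpha]}=\bigcap_lV_{b_l}^{\alpha_l}\cM,
\]
and define $L^{[\alpha]}$ and $\cR^{[\alpha]}$ in the same way, using the $b_l$-orders.

Two good filtrations of the same weight differ by a bounded shift. So by Lemma~\ref{lem:SB}(b), there is $c\in\R^k$ such that $\cM^{[\alpha]}$ lies in the image of $L^{[\alpha-c]}$ for all $\alpha$. The ring $\bigoplus_{\delta\in\Z^k}\cR^{[\delta]}\cong\cR[u_1,\dots,u_k]$ is Noetherian. Hence $\bigoplus_{\delta\in\Z^k}\cM^{[\alpha+\delta]}$ is finitely generated over it, being a submodule of a finitely generated module. Each $V_{b_l}$ jumps in finitely many cosets of $\Z$. So, by increasing the coordinates of $\alpha$ without changing $\cM^{[\alpha]}$, we can move $\alpha$ into one of finitely many cosets of $\Z^k$. It follows that
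\[
V'^\gamma\cM=\sum_{\alpha\ge\gamma}\cM^{[\alpha]},
\]
where $\ge$ is the total order of $\Gamma$, is a good filtration.

The operator $\theta_{b_l}$ preserves all the filtrations $V_{b_1},\dots,V_{b_k}$. So a fixed polynomial in $\theta_{b_l}-\lambda\alpha_l$, with roots in $E_0$, maps $\cM^{[\alpha]}$ into $\cM^{[\alpha']}$, where $\alpha'>\alpha$ is obtained by slightly increasing $\alpha_l$. Hence $\nu_{b_l}$ is $E_0$-finite on $G'$ for each $l$.

\textbf{Step 2.} Call a finitely generated module \emph{small} if it has grade at least $n$ and its torsion submodule has grade greater than $n$. We show that $G'$ is small.

By \eqref{eq:samegr}, $G'$ is the graded module of a good $\R$-indexed filtration $T$ for some admissible $b$. Both $T$ and $V_b$ jump in finitely many cosets of $\Z$, and they differ by a bounded shift. As $\delta\in\R$ varies, the images of $\bigoplus_\chi(T^\chi\cap V_b^{\chi+\delta})$ therefore form a finite filtration of $G'$ by submodules. Its quotients are
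\[
\bigoplus_\chi\gr_{V_b}^{\chi+\delta}\gr_T^\chi\cM\cong\bigoplus_\chi\gr_T^\chi\gr_{V_b}^{\chi+\delta}\cM,
\]
which are subquotients of $\gr_{V_b}\cM$. By Proposition~\ref{prop:exist} and \ref{P1}, the module $\gr_{V_b}\cM$ is torsion-free of grade at least $n$. Each of its torsion subquotients is a quotient of $G_1/\mu^qG_1$ for some submodule $G_1$, and so has grade greater than $n$ by \eqref{eq:grade}. Thus $G'$ is small.

\textbf{Step 3.} Let $\cN$ be a left or right module with a good filtration such that $G=\gr\,\cN$ is small. We show that $\cN^*=\Ext^n(\cN,\cR)$ has a good filtration whose graded module embeds in $\Ext^n(G,\cR)$, and that $\Ext^n(G,\cR)$ is torsion-free and small.

Let $(L^\bullet,d)$ be the dual of a strict free resolution of $\cN$. The complex $\gr\,L^\bullet$ computes $\Ext^\bullet(G,\cR)$, so it is exact in degree $n-1$. We claim that $d^{n-1}$ is strict. Let $h=d^{n-1}f\ne0$. By Lemma~\ref{lem:SB}(c), we may assume that either $\ord f\ge\ord h$, or $f$ has maximal order in its class modulo $\im d^{n-2}$. If $\ord f<\ord h$, then the lowest term of $f$ is a cycle in $\gr\,L^\bullet$, hence a boundary. This contradicts maximality, and the claim follows.

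Give $\cN^*=\ker d^n/\im d^{n-1}$ the subquotient filtration, which is good. By the claim,
\[
\gr\,\cN^*=\gr(\ker d^n)/\im(\gr\,d^{n-1})\subset\Ext^n(G,\cR).
\]
Let $\bar G$ be $G$ modulo torsion. As $G$ is small, $\Ext^n(G,\cR)=\Ext^n(\bar G,\cR)$. Multiplication by $\mu$ is injective on this module, since $\Ext^n(\bar G/\mu\bar G,\cR)=0$ by \eqref{eq:grade}. Its grade is at least $n$, so it is small, and so are its submodules.

\textbf{Step 4.} Apply Step 3 twice, starting from $(\cM,V')$. By \ref{P1} and biduality, $\cM^{**}\cong\cM$. So $\cM$ has a good filtration whose graded module is torsion-free and embeds in $\Ext^n(\Ext^n(G',\cR),\cR)$.

It remains to follow the operators $\nu_b$. On a graded right module, define $\nu_b(f)=f\theta_b+\lambda b(\deg f)f$. On either side, $\nu_b$ commutes with all graded maps. On a free left module with a generator $g$ of degree $\gamma$, we have $\nu_b(Pg)=P(\theta_b-\lambda b(\gamma))g$. On the dual module, $\nu_b(g^*P)=g^*(\theta_b-\lambda b(\gamma))P$. These maps are transposes of each other. Hence $\nu_b$ on $\Ext^n(G,\cR)$ is the transpose of $\nu_b$ on $G$, and it satisfies the same polynomial equations. By Step 1, it is $E_0$-finite on the double dual.
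\end{proof}

\subsection{Finishing the proofs}
Let $G$ be the graded module of the filtration in Proposition~\ref{prop:real}. The proof of Lemma~\ref{lem:unique}, with $\nu$ replaced by a $\nu_b$ such that $b(c)\ne0$, shows that this filtration is unique and functorial.

Choose an admissible $b$ as in \eqref{eq:samegr}. The corresponding filtration of $\cM$ has graded module $G$. So it is a $V$-filtration, and it equals $V_b$. Thus
\begin{equation}\label{eq:G}
G=\gr_{V_b}\cM\quad\text{is the module of }\Sp_b(M).
\end{equation}
Locally on $Z$, a single $b$ works for any finite diagram of objects, compatibly with the morphisms. In particular, $G$ is an exact functor of $M$.

For $\chi\in\R$, let $V^\chi\cM$ be the sum of the steps with index $\gamma$ satisfying $\iota(\gamma)\ge\chi$. This is a good filtration of weight $a$. The degrees of $G$ lie in finitely many cosets of $\Lambda$, and $\iota$ is injective on each coset. So $\gr_V^\chi\cM$ has a functorial finite filtration, of length bounded independently of $\chi$, whose quotients are the $G^\gamma$ with $\iota(\gamma)=\chi$. Therefore $V$ is a $V$-filtration and $\gr_V$ is exact.

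Let $B^\gamma(G)$ be the homogeneous summand of $K(x;G)$ with first term $G^\gamma$. Let $C^\gamma(G)$ be the summand of $K(y;G)$ with last term $G^\gamma$. Then $B^\chi(\cM)$ is a finite extension of the $B^\gamma(G)$ with $\iota(\gamma)=\chi$, and likewise for $C$. We claim that
\begin{equation}\label{eq:gamma}
\text{for $\gamma\ne0$,}\quad B^\gamma(G)\text{ is acyclic if }\iota(\gamma)\ge0,\quad\text{and}\quad C^\gamma(G)\text{ is acyclic if }\iota(\gamma)\le0.
\end{equation}
Indeed, if $\gamma\neq0$ and $\iota(\gamma)\ge0$, we can perturb and scale $\iota$ to get an admissible $b'$ with $b'(\gamma)>0$. The grading of $G$ by $b'$ satisfies Definition~\ref{def:V}, so it defines the filtration $V_{b'}$ of the object $\Sp_b(M)$. Thus $B^\gamma(G)$ is a summand of the complex $B^{b'(\gamma)}$ of that object, which is acyclic by Corollary~\ref{cor:BC}. For $C^\gamma(G)$, choose $b'$ with $b'(\gamma)<0$.

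Theorem~\ref{thm:acyclic} now follows from \eqref{eq:gamma} and Lemma~\ref{lem:A}.

For Theorem~\ref{thm:main}(a), let $M^\bullet$ be a bounded complex with $\Phi M^\bullet=0$. By \eqref{eq:gamma}, $B^0(\cM^\bullet)$ is quasi-isomorphic to $B^0(G^\bullet)$. By \eqref{eq:G}, the latter is locally a summand of the complex $B^0$ of $M^\bullet$ for an admissible $b$. The functor $\Phi$ depends only on the signs of the weights, so that complex is acyclic by Proposition~\ref{prop:vanish}. The same argument applies to $C^0$ and $\Psi$. So Proposition~\ref{prop:vanish} holds for the weight $a$, and the proof in Section~\ref{subsec:formal} applies without change. \qed

\begin{rmk}\label{rmk:sharp}
The half-lines in Theorem~\ref{thm:acyclic} are optimal for every $a$. Take $r=1$ in (H), and let $\chi<0$. On $\gr_V^\chi\cM$, the operator $|a|yx=\lambda\chi+\nu$ is nilpotent modulo $\lambda$. Since $y\colon\gr_V^{\chi+|a|}\cM\to\gr_V^\chi\cM$ is bijective, $B^\chi(\cM)$ is not acyclic whenever $\gr_V^\chi\cM\ne0$. Local systems of finite monodromy on $\mathbf G_m$ give examples for all negative $\chi\in a\Q$. The case of $C^\chi$ with $\chi>0$ is symmetric. For larger $r$, take the external product with the module $\C[\lambda][x_2,\dots,x_r]$, in which the $y_i$ kill $1$.
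\end{rmk}

\section{Fourier transform for arbitrary mixed Hodge modules}\label{sec:fourier}

We work in (H) with $a=(-1,\dots,-1)$. Then $x_i=\eth_i$, $y_i=-t_i$ and $\theta=-\sum_it_i\eth_i$.

\subsection{The irregular Hodge filtration}
We recall the definition from \cite{Sab3,Mo2}. The Fourier transform of $M$ is the direct image along $\A^r_t$ of $\cM[w]\exp(-\sum_it_iw_i/\lambda)$. Its \emph{rescaling} $\cN$ is obtained by replacing $\lambda$ with $\lambda/\tau$. Equivalently, $\cN$ is the direct image of $\cM[w,\tau^{\pm1}]\exp(-\tau\sum_it_iw_i/\lambda)$. Let ${}^\tau V_\bullet\cN$ be its increasing $V$-filtration along $\tau=0$, with $\tau\eth_\tau+\alpha\lambda$ nilpotent on $\gr_\alpha$. Setting $\tau=\lambda$ maps $\cN$ onto $\FL(\sM)[\lambda^{\pm1}]$. By definition, the image of ${}^\tau V_\alpha\cN$ is $\bigoplus_qF^\irr_{\alpha+q}\FL(\sM)\lambda^q$.

\subsection{Proof of Theorem~\ref{thm:fourier}}
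As in Lemma~\ref{lem:FL}, the direct image is the top cohomology of the relative de Rham complex. Its last term is generated by $\lambda^{-r}dt_1\wedge\dots\wedge dt_r$. Hence $\cN=\lambda^{-r}\cM[\tau^{\pm1}]$, with
\[
w_i=\tau^{-1}\eth_i,\qquad\eth_{w_i}=-\tau t_i,\qquad\tau\eth_\tau(m\tau^\ell)=\Big(\lambda\ell-\sum_i\eth_it_i\Big)m\,\tau^\ell=\big(\theta+\lambda(\ell-r)\big)m\,\tau^\ell .
\]
The ring $\cR_Z[w,\tau]\langle\eth_w\rangle$ is the Rees ring of $\cR$ for the weight $a$. So the submodules
\[
\lambda^{-r}\bigoplus_\ell V^{r-\alpha-\ell}\cM\,\tau^\ell\qquad(\alpha\in\R)
\]
are finitely generated over it. Their graded pieces are torsion-free, with $\tau\eth_\tau+\alpha\lambda$ nilpotent, and $\tau$ maps the step $\alpha$ onto the step $\alpha-1$. By uniqueness they are the ${}^\tau V_\alpha\cN$.

Setting $\tau=\lambda$ sends $\lambda^{-r}(F_p\sM\cap V^{r-\alpha-\ell}\sM)\lambda^p\tau^\ell$ to degree $q=p+\ell-r$. Since $r-\alpha-\ell=p-(\alpha+q)$, we get the first formula:
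\begin{equation}\label{eq:first}
F^\irr_\beta\FL(\sM)=\sum_pF_p\sM\cap V^{p-\beta}\sM .
\end{equation}

For $\chi>r$, the last map of $A^{\chi-r}(\cM)$ is surjective by Theorem~\ref{thm:acyclic}. That is,
\[
F_p\sM\cap V^\chi\sM=\sum_i\de_{t_i}\big(F_{p-1}\sM\cap V^{\chi-1}\sM\big).
\]
So the right side of \eqref{eq:first} is generated over $\C[\de_{t_1},\dots,\de_{t_r}]$ by the terms with $p-\beta\le r$. It remains to prove that
\[
V^\chi\sM=V_\infty^{\chi+1}\sM\qquad\text{for }\chi\le r.
\]

We use the deformation of Section~\ref{sec:V} at $\lambda=1$. Here $t=t'/u$, and \eqref{eq:U} reads $U^{\chi+1}=\bigoplus_\ell V^{\chi-\ell}\sM\,u^\ell$. On the open set $t'\ne0$, the module $\sM[u^{\pm1}]$ is the pullback of $\sM(*H)$ under the smooth map $(t',u)\mapsto[t':u]$. The image of this map contains $H$, and the preimage of $H$ is $\{u=0\}$. The Kashiwara--Malgrange filtration commutes with smooth pullback. So $m\in V_\infty^{\chi+1}\sM$ if and only if $mu^0$ lies in $U^{\chi+1}$ on that open set. This is equivalent to
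\begin{equation}\label{eq:crit}
t^\delta m\in V^{\chi-|\delta|}\sM\qquad\text{for all $\delta\in\N^r$ with }|\delta|\gg0.
\end{equation}
Every $m\in V^\chi\sM$ satisfies \eqref{eq:crit}.

Conversely, suppose that $m$ satisfies \eqref{eq:crit} and has order $\chi'<\chi\le r$. Its class in $\gr_V^{\chi'}\sM$ is nonzero and is killed by all monomials in $t$ of large degree. So for some $\chi''\le\chi'<r$, a nonzero element of $\gr_V^{\chi''}\sM$ is killed by every $t_i$. But the first map of $C^{\chi''-r}$ is injective by Theorem~\ref{thm:acyclic}. This contradiction shows that $m\in V^\chi\sM$, and the proof is complete. \qed

\end{document}
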